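\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2cm,top=3cm,bottom=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{conventions}[thm]{Conventions}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[The retraction problem for homogeneous cycle sets]{Solution of the Retraction Problem for Homogeneous Cycle Sets}
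\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gateva-Ivanova's strong conjecture, according to which finite squarefree cycle sets are retractable, is false in general. Rump raised the question for translation-invariant cycle sets, which have a regular abelian group of automorphisms. In this article, we determine all finite groups of symmetries that force retractability. Every finite cycle set on which a given finite group $H$ acts transitively is multipermutation if and only if each noncyclic subgroup of $H$ of prime power order is a normal Dedekind subgroup. For squarefree cycle sets, the same condition has to be imposed on proper subgroups only. We also give the exact answer for regular actions, which settles Rump's problem over every finite group, and we show that the criteria for general cycle sets remain valid for noninvolutive solutions of nilpotent type.
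\end{abstract}

\maketitle

\section{Introduction}

A \emph{set-theoretic solution} to the Yang--Baxter equation, in the sense of Drinfeld \cite{Drinfeld}, consists of a nonempty set $X$ and a bijection $r\colon X^2\to X^2$ with
\begin{equation}\tag{YBE}
(r\times\id_X)(\id_X\times r)(r\times\id_X)=(\id_X\times r)(r\times\id_X)(\id_X\times r).
\end{equation}
We write $r(x,y)=(\lambda_x(y),\rho_y(x))$. One calls $(X,r)$ \emph{nondegenerate} when all $\lambda_x$ and $\rho_x$ are permutations, and \emph{involutive} when $r^2=\id$. Rump \cite{Rump05} showed that, on a finite set, the rule $x\ast y=\lambda_x^{-1}(y)$ matches nondegenerate involutive solutions with the following structures.

\begin{defn}
A \emph{cycle set} is a set $X$ with a binary operation $\ast$ for which all maps $\sigma_x\colon y\mapsto x\ast y$ are bijective and
\begin{equation}\tag{C}\label{eq:C}
(x\ast y)\ast(x\ast z)=(y\ast x)\ast(y\ast z)\qquad(x,y,z\in X).
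\end{equation}
It is \emph{squarefree} if $x\ast x=x$ for all $x\in X$.
\end{defn}

\begin{conventions}
Solutions are finite and nondegenerate, but \emph{not} necessarily involutive. Cycle sets are finite and are identified with involutive solutions. The letter $H$ denotes a finite group, $p$ a prime, and $\Z_p$ the cyclic group of order $p$.
\end{conventions}

Identifying $x$ and $y$ whenever $\lambda_x=\lambda_y$ and $\rho_x=\rho_y$ produces a new solution $\Ret(X)$, the \emph{retraction} of $X$ \cite{ESS,LV}. For cycle sets, the condition simply reads $\sigma_x=\sigma_y$. A solution is \emph{retractable} if $|\Ret(X)|<|X|$, and \emph{irretractable} otherwise. It is \emph{multipermutation} if $|\Ret^m(X)|=1$ for some $m\geq0$, and the least such $m$ is its \emph{level}.

The \emph{strong conjecture} of Gateva-Ivanova \cite{GI} predicted that squarefree cycle sets with more than one element are retractable. Vendramin \cite{Vendramin} found a counterexample, and Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJO} placed it in a large family. What remains is the \emph{retraction problem} of deciding under which hypotheses the conclusion survives. For instance, cycle sets with abelian permutation group \cite{CJO} and indecomposable cycle sets of squarefree cardinality \cite{CO23} are multipermutation.

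Rump \cite{Rump16} studied this problem for two classes of cycle sets that live on an abelian group: the \emph{quasilinear} ones, and the \emph{translation-invariant} ones, which are squarefree and have all translations as automorphisms. Dietzel \cite{Dietzel} recently proved Rump's retraction conjecture for the first class; see \cite{BJ} for a conjectural extension. He leaves the second class aside, and suggests that his approach might carry over to other cycle sets with a group action. This leads to the question treated here.

By an \emph{$H$-solution} (or \emph{$H$-cycle set}) we mean a solution (or cycle set) with an action of $H$ by automorphisms. We call it \emph{transitive} or \emph{regular} if the action is. A solution is \emph{homogeneous} if its automorphism group is transitive.

\begin{problem}\label{problem}
For which finite groups $H$ is every regular $H$-cycle set retractable? For which $H$ is every transitive $H$-cycle set multipermutation? For which $H$ does this hold in the squarefree case?
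\end{problem}

The goal of this article is a complete solution of Problem~\ref{problem}. Recall that a group is \emph{Dedekind} if all its subgroups are normal. For a $p$-subgroup $K\leq H$, consider the following two conditions.
\begin{itemize}
\item[(R)] All elements of order $p$ in $K$ are central in $K$, and all subgroups of $K$ isomorphic to $\Z_p\times\Z_p$ are normal in $H$.
\item[(M)] Either $K$ is cyclic, or $K$ is a Dedekind group and is normal in $H$.
\end{itemize}
To include noninvolutive solutions, we say that a solution is of \emph{nilpotent type} if the structure group of its derived solution is nilpotent (see Section~\ref{sec:prelim}). Every cycle set is of nilpotent type. So is every multipermutation solution \cite{CJKVV,CSV}, and therefore this hypothesis cannot be avoided in Theorem~\ref{thm:M}.

\begin{thm}\label{thm:R}
For a finite group $H\neq1$, the following are equivalent.
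\begin{enumerate}[label=\textup{(\alph*)}]
\item Every regular $H$-cycle set is retractable.
\item Every regular $H$-solution of nilpotent type is retractable.
\item Every subgroup of $H$ of prime power order satisfies \textup{(R)}.
\end{enumerate}
Moreover, every squarefree regular $H$-cycle set is retractable if and only if every proper subgroup of $H$ of prime power order satisfies \textup{(R)}.
\end{thm}

\begin{thm}\label{thm:M}
For a finite group $H$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every transitive $H$-cycle set is multipermutation.
\item Every transitive $H$-solution of nilpotent type is multipermutation.
\item Every subgroup of $H$ of prime power order satisfies \textup{(M)}.
\end{enumerate}
Moreover, every squarefree transitive $H$-cycle set is multipermutation if and only if every proper subgroup of $H$ of prime power order satisfies \textup{(M)}.
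\end{thm}

Abelian groups satisfy all of these conditions, so translation-invariant cycle sets are multipermutation. Theorem~\ref{thm:M} also applies to all groups with cyclic Sylow subgroups, to $A_4$ and to $\mathrm{SL}_2(3)$. Theorem~\ref{thm:R} applies to all groups without subgroups of the form $\Z_p\times\Z_p$, among them the groups $\mathrm{SL}_2(q)$ with $q$ prime. On the other hand, the strong conjecture fails for regular actions of the dihedral group of order $12$ and of every nonabelian finite simple group. The $p$-groups in which all noncyclic subgroups are normal were studied by Passman \cite{Passman}, but we do not need their classification.

The positive direction begins, as in \cite{CO23} and \cite{Dietzel}, with a normal $p$-subgroup of the permutation brace, which has to act trivially on the $p'$-primary component. Following \cite{Dietzel}, we then enlarge the permutation group by the given transitive group. For an abelian group, a central element of the enlarged $p$-group essentially finishes the argument (see also Remark~\ref{rem:dietzel}). In general it does not, since this element need not be induced by a symmetry that behaves in the same way on all orbits. The main new step is to produce the missing symmetries from the fixed points of the skew brace itself. For the negative direction, we use a construction modelled on those in \cite{BCJO} and \cite{CO21}, modified so that a prescribed group can act. Quasilinear cycle sets are usually not homogeneous, and Dietzel's theorem is neither a special case of our results nor used in their proofs.

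The article is organized as follows.

In Section~\ref{sec:prelim}, we gather what is needed on skew braces, solutions and permutation groups.

In Section~\ref{sec:criterion}, we introduce \emph{admissible orbits} of $p$-subgroups and prove that an irretractable transitive $H$-solution of nilpotent type always has an orbit that is not admissible (Theorem~\ref{thm:criterion}).

In Section~\ref{sec:constructions}, we construct irretractable cycle sets from a nonnormal noncyclic $p$-subgroup (Proposition~\ref{pro:nonnormal}) and from a noncentral element of order $p$ (Proposition~\ref{pro:noncentral}).

Finally, in Section~\ref{sec:proofs}, we prove Theorems~\ref{thm:R} and~\ref{thm:M} and derive some consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Skew brace theory}

A \emph{skew brace} \cite{GV} is a set $B$ with two group operations $+$ and $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$. The two groups have the same identity $0$, and $a^{-1}$ denotes the inverse with respect to $\circ$. The formula $\lambda_a(b)=-a+a\circ b$ defines a homomorphism $\lambda\colon(B,\circ)\to\Aut(B,+)$, and
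\begin{equation}\label{eq:basic}
a\circ b=a+\lambda_a(b),\qquad a+b=a\circ\lambda_a^{-1}(b),\qquad a^{-1}\circ b=\lambda_a^{-1}(-a+b).
\end{equation}
We write $\kappa_a(b)=a+b-a$. The \emph{socle} of $B$ is
\[
\Soc(B)=\{a\in B:\lambda_a=\kappa_a=\id_B\}.
\]
An automorphism $h$ of $B$ satisfies $h\lambda_ah^{-1}=\lambda_{h(a)}$ and $h\kappa_ah^{-1}=\kappa_{h(a)}$.

Suppose that $B$ is finite and that $(B,+)$ is nilpotent. Then $(B,+)$ is the direct product of its Sylow $p$-subgroup $B_p$ and its Hall $p'$-subgroup $B_{p'}$. Both are characteristic in $(B,+)$, so they are subgroups of $(B,\circ)$ by \eqref{eq:basic}.

\begin{lem}\label{lem:generation}
Let $D\subseteq B_p$ be invariant under all $\lambda_a$ with $a\in B_p$. Then $D$ generates the same subgroup in $(B,+)$ and in $(B,\circ)$.
\end{lem}

\begin{proof}
By the first two formulas in \eqref{eq:basic} and induction, products of elements of $D$ are sums of elements of $D$, and conversely. Inverses are not needed because $B$ is finite.
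\end{proof}

The next argument is taken from \cite{CO23,Dietzel}, where $(B,+)$ is abelian.

\begin{lem}\label{lem:prime}
If $B\neq0$, there are a prime $p$ and an element $0\neq m\in B_p$ such that $\lambda_m$ fixes $B_{p'}$ pointwise.
\end{lem}

\begin{proof}
For every prime $q$, the group $(B,\circ)$ has the Hall $q'$-subgroup $B_{q'}$. By a theorem of P.~Hall \cite[Kapitel VI]{Huppert}, it is solvable. Hence it has a nontrivial normal $p$-subgroup $M$ for some $p$, and $M$ lies in the Sylow subgroup $B_p$. For $m\in M$ and $b\in B_{p'}$, write $m\circ b=b\circ m'$ with $m'\in M$. This says that $m+\lambda_m(b)=b+\lambda_b(m')$, and a comparison of $p'$-components gives $\lambda_m(b)=b$.
\end{proof}

\subsection{Solutions}

Every skew brace $B$ carries the solution
\[
r_B(a,b)=(\lambda_a(b),\rho_b(a)),\qquad \rho_b(a)=\lambda_a(b)^{-1}\circ a\circ b.
\]
Here $\rho$ is an antihomomorphism on $(B,\circ)$, and $\Soc(B)$ consists of the elements $a$ with $\lambda_a=\rho_a=\id_B$ \cite[Remark 4.4]{CJKVV}.

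Conversely, let $(X,r)$ be a solution. We use the following standard facts, for which we refer to \cite[Section 1]{CJKVV} and \cite[Theorem 3.11]{Bachiller}. There is a (usually infinite) skew brace $G=G(X,r)$ whose groups have the presentations
\begin{align*}
(G,\circ)&=\langle X\mid x\circ y=\lambda_x(y)\circ\rho_y(x)\rangle,\\
(G,+)&=\langle X\mid x+\lambda_x(y)=\lambda_x(y)+\lambda_{\lambda_x(y)}(\rho_y(x))\rangle .
\end{align*}
It depends functorially on $(X,r)$, and the natural map $X\to G$ intertwines $r$ and $r_G$. The assignment $x\mapsto(\lambda_x,\rho_x^{-1})$ extends to a homomorphism $(G,\circ)\to\Sym_X\times\Sym_X$ whose kernel is an ideal. Its image $\G(X)$ is thus a finite skew brace, the \emph{permutation skew brace}.

The group $(G,+)$ is the structure group of the derived solution, and $X$ is of \emph{nilpotent type} when this group is nilpotent. For a cycle set it is free abelian. The presentation shows that nilpotent type passes from $X$ to $\Ret(X)$. The same is true of being a squarefree cycle set, and of being a transitive $H$-solution.

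\begin{lem}\label{lem:embedding}
Let $X$ be an irretractable $H$-solution and let $B=\G(X)$. Then $X$ can be identified with a subset of $B$ that generates $(B,+)$ and is invariant under all $\lambda_a$ and $\kappa_a$. The action of $H$ extends to an action by automorphisms of $B$, and $\Soc(B)=0$.
\end{lem}

\begin{proof}
Irretractability means that $X\to B$ is injective. After identifying $X$ with its image, $r$ is the restriction of $r_B$, and $X$ generates both groups of $B$. It follows that $X$ is invariant under all $\lambda_a$ and $\rho_a$, and that each $a\in B$ is the pair $(\lambda_a|_X,\rho_a^{-1}|_X)$. In particular, $\Soc(B)=0$. The additive relations show that $-u+x+u\in X$ for $u,x\in X$, so $X$ is invariant under all $\kappa_a$. Finally, $H$ acts on $G(X,r)$ and preserves the kernel of $G(X,r)\to B$.
\end{proof}

We also need Rump's decomposition theorem.

\begin{thm}[{\cite[Theorem 1]{Rump05}}]\label{thm:rump}
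If $X$ is a squarefree cycle set with $|X|>1$, then the group generated by the $\sigma_x$ is intransitive on $X$.
\end{thm}

\subsection{Permutation groups}

If a group $K$ acts on a set $Y$, we write $K^Y$ for the induced permutation group. The following elementary facts will be used without further comment. If a finite group is transitive on a set of $p$-power size, then so are its Sylow $p$-subgroups. If $K$ is regular on $Y$, the blocks of $K$ containing a point $y_0$ are the sets $Uy_0$ with $U\leq K$. Two permutations that commute with a transitive group and agree at one point are equal.

\section{Admissible orbits}\label{sec:criterion}

Both of our positive results come from one statement, which concerns an arbitrary transitive action.

\begin{defn}
Let $K\leq H$ be a $p$-subgroup that acts transitively on a set $Y$. We call $Y$ an \emph{admissible orbit} of $K$ if
\begin{enumerate}[label=(\roman*)]
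\item $K^Y$ is regular, and its elements of order $p$ are central in $K^Y$;
\item every subgroup of $K^Y$ isomorphic to $\Z_p\times\Z_p$ has the form $L^Y$, where $L\leq K$ is normal in $H$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:criterion}
Let $X$ be an irretractable transitive $H$-solution of nilpotent type with $|X|>1$. Then there are a prime $p$, a $p$-subgroup $K\leq H$ and a block $Y\subseteq X$ of $H$ such that $Y$ is an orbit of $K$ that is not admissible. If $X$ is a squarefree cycle set, one can take $K\neq H$.
\end{thm}

We fix the notation for the proof. Embed $X$ into $B=\G(X)$ as in Lemma~\ref{lem:embedding}, and choose $p$ and $m$ as in Lemma~\ref{lem:prime}. Put $P=B_p$, and denote the $p$-component of $b\in B$ by $\ov b\in P$. The map $b\mapsto\ov b$ commutes with all automorphisms of $(B,+)$. Let
\[
Q=\langle\kappa_a,\lambda_a:a\in P\rangle\leq\Aut(B,+).
\]
As $\lambda_a\kappa_b\lambda_a^{-1}=\kappa_{\lambda_a(b)}$, this is a $p$-group. It is normalized by $H$, and it acts faithfully on the generating set $X$.

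Let $Y\subseteq X$ be an orbit of $Q$. It is a block of $H$ of $p$-power size, so a Sylow $p$-subgroup $K$ of its stabilizer in $H$ is transitive on $Y$. If $X$ is a squarefree cycle set, then all $\kappa_a$ are trivial and $Y\neq X$ by Theorem~\ref{thm:rump}, whence $K\neq H$. It remains to prove that $Y$ is not admissible. We work with the transitive $p$-group
\[
R=Q^YK^Y\leq\Sym_Y.
\]

\begin{lem}\label{lem:z}
There is an element $z\in Z(R)$ of order $p$ such that $\ov{zy}\neq\ov y$ for all $y\in Y$.
\end{lem}

\begin{proof}
Let $N$ be the pointwise stabilizer of $B_{p'}$ in $Q$. It is normalized by $Q$ and $H$, and it contains $\lambda_m$ and $\kappa_m$. Since $m\notin\Soc(B)$, we have $N\neq1$. The orbits of $N$ on $X$ are permuted transitively by $H$, so none of them is a singleton. Therefore $N^Y$ is a nontrivial normal subgroup of $R$, and we can choose $z\in N^Y\cap Z(R)$ of order $p$. Being central in a transitive group, $z$ has no fixed point. The elements $y$ and $zy$ have the same $p'$-component, so their $p$-components differ.
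\end{proof}

Fix such an element $z$. For $y\in Y$, put $d(y)=-\ov y+\ov{zy}$, and define
\[
J=\langle h(d(y)):h\in H,\ y\in Y\rangle_+\leq(P,+).
\]
By Lemma~\ref{lem:z}, $J\neq0$. We next describe $J$ in multiplicative terms.

\begin{lem}\label{lem:J}
The group $J$ is invariant under $Q$ and $H$. It is the smallest $H$-invariant subgroup of $(P,\circ)$ that contains $\ov y^{\,-1}\circ\ov{zy}$ for all $y\in Y$.
\end{lem}

\begin{proof}
Since $z$ commutes with $Q^Y$, we have $g(d(y))=d(gy)$ for $g\in Q$. As $H$ normalizes $Q$, the generating set of $J$ is invariant under $Q$ and $H$. By Lemma~\ref{lem:generation}, it also generates $J$ multiplicatively. Now define $T\colon Y\to Y$ by $T(y)=\lambda_{\ov y}^{-1}(y)$. This map commutes with the transitive group $K$ and is therefore surjective. By \eqref{eq:basic},
\[
\ov y^{\,-1}\circ\ov{zy}=\lambda_{\ov y}^{-1}(d(y))=d(T(y)).
\]
Thus the elements $\ov y^{\,-1}\circ\ov{zy}$ are precisely the elements $d(y)$, and the claim follows.
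\end{proof}

From now on, assume for a contradiction that $Y$ is admissible. Fix $y_0\in Y$ and let $z_0\in K^Y$ be the element with $z_0y_0=zy_0$. As $z$ commutes with $K^Y$, we have $z_0^ny_0=z^ny_0$ for all $n$, so $z_0$ has order $p$. Hence $z_0$ is central in $K^Y$, and consequently $z=z_0\in K^Y$.

The following lemma says that $J$ can move $y_0$ only inside the orbit of a group with a single minimal subgroup.

\begin{lem}\label{lem:U}
There is a subgroup $U\leq K^Y$ such that $\langle z\rangle$ is the only subgroup of order $p$ in $U$, and $\lambda_j(y_0)\in Uy_0$ for all $j\in J$.
\end{lem}

\begin{proof}
Choose $U\leq K^Y$ maximal subject to the conditions that $Uy_0$ is a block of $R$ and that $\langle z\rangle$ is the only subgroup of order $p$ in $U$. This is possible because $\langle z\rangle$ satisfies both. If $U=K^Y$, there is nothing to prove.

Otherwise, $R$ acts nontrivially on the block system $\Sigma=\{kUy_0:k\in K^Y\}$. Let $w\in Z(R^\Sigma)$ have order $p$. The union of the blocks $w^i(Uy_0)$ is a block $Vy_0$ of $R$, where $U<V\leq K^Y$. By maximality, $V$ contains an element $e\notin\langle z\rangle$ of order $p$. It is central in $K^Y$, and $e(Uy_0)=w^i(Uy_0)$ for some $i$. Both $e$ and $w^i$ commute with the transitive action of $K^Y$ on $\Sigma$, so $e$ acts on $\Sigma$ as $w^i$. Furthermore, $z$ acts trivially on $\Sigma$. We conclude that $E=\langle z,e\rangle\cong\Z_p\times\Z_p$ maps into $Z(R^\Sigma)$.

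By admissibility, $E=L^Y$ for a subgroup $L\leq K$ that is normal in $H$. Consider
\[
S=\langle a^{-1}\circ l(a):a\in P,\ l\in L\rangle_\circ\leq(P,\circ).
\]
This subgroup is $H$-invariant because $L$ is normal. If $l\in L$ induces $z$, then $l(\ov y)=\ov{zy}$ for all $y\in Y$. Hence $J\subseteq S$ by Lemma~\ref{lem:J}. On the other hand,
\[
\lambda_{a^{-1}\circ l(a)}=\lambda_a^{-1}\,l\,\lambda_a\,l^{-1}
\]
acts trivially on $\Sigma$, since every $l\in L$ acts centrally in $R^\Sigma$. So $\lambda_j$ stabilizes $Uy_0$ for all $j\in S$, and in particular for all $j\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $F$ be the set of fixed points of $Q$ in $J$. As $Q$ is a $p$-group acting by automorphisms on the nontrivial $p$-group $(J,+)$, we have $F\neq0$. Moreover, $F$ is $H$-invariant. Every $f\in F$ is central in $(P,+)$, hence in $(B,+)$, and satisfies $a\circ f=a+f$ for all $a\in P$. Therefore $F$ is a subgroup of $(P,\circ)$, and $f\circ a=f+\lambda_f(a)=\lambda_f(a)+f=\lambda_f(a)\circ f$. This means that
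\begin{equation}\label{eq:conj}
\lambda_f(a)=f\circ a\circ f^{-1}\qquad(f\in F,\ a\in P).
\end{equation}

The group $\lambda_F=\{\lambda_f:f\in F\}\leq Q$ is normalized by $H$. It is nontrivial, for otherwise $F\subseteq\Soc(B)=0$. Its orbits on $X$ are permuted transitively by $H$, so none of them is a singleton. In particular, the $\lambda_F$-orbit of $y_0$ is a block $Vy_0$ of $K^Y$ with $V\neq1$. By Lemma~\ref{lem:U}, $V\leq U$, which forces $z\in V$. Thus $zy_0=\lambda_f(y_0)$ for some $f\in F$. For $y=ky_0$ with $k\in K$, we obtain
\[
zy=k(zy_0)=\lambda_{k(f)}(y),
\]
and \eqref{eq:conj} gives
\begin{equation}\label{eq:comm}
\ov y^{\,-1}\circ\ov{zy}=\ov y^{\,-1}\circ k(f)\circ\ov y\circ k(f)^{-1}.
\end{equation}

Let $I$ be the normal closure of $J$ in $(P,\circ)$. The commutator subgroup $[P,I]$ of this group is $H$-invariant, and it contains all elements \eqref{eq:comm}. By Lemma~\ref{lem:J}, it contains $J$. Since it is normal, we get $[P,I]=I$. But $(P,\circ)$ is nilpotent and $I\neq0$, a contradiction. Hence $Y$ is not admissible.
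\end{proof}

\section{Irretractable cycle sets with prescribed symmetry}\label{sec:constructions}

We start with a general construction. As in \cite{BCJO}, each $\sigma_x$ consists of two parts, each of which changes the coordinate that controls the other.

Let $X$ be a finite set, partitioned into \emph{fibres}, and write $[x]$ for the fibre of $x$. Let $\zeta\in\Sym_X$ be a permutation with all cycles of length $p$, such that each fibre is a union of at least two cycles. Let $W\leq\Sym_X$ be an abelian group that commutes with $\zeta$ and preserves each fibre. Finally, let $X\to W$, $x\mapsto\alpha_x$, be a map such that, for all $x\in X$ and $w\in W$,
\begin{align}
\alpha_{w(x)}&=\alpha_x,\tag{A1}\label{eq:A1}\\
\alpha_{\zeta(x)}&=\delta_{[x]}\alpha_x,\quad\text{where $\delta_{[x]}\neq\id_X$ depends only on $[x]$.}\tag{A2}\label{eq:A2}
\end{align}
Define $\beta_x\in\Sym_X$ to be $\zeta$ on $[x]\setminus\langle\zeta\rangle x$ and the identity elsewhere.

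\begin{pro}\label{pro:construction}
The operation $x\ast y=\alpha_x\beta_x(y)$ makes $X$ an irretractable cycle set. It is squarefree if $\alpha_x(x)=x$ for all $x$. If $g\in\Sym_X$ commutes with $\zeta$, permutes the fibres and satisfies $\alpha_{g(x)}=g\alpha_xg^{-1}$ for all $x$, then $g$ is an automorphism.
\end{pro}

\begin{proof}
The $\beta_x$ commute with each other, and $\beta_{\zeta(x)}=\beta_x$. Every $g$ that commutes with $\zeta$ and permutes the fibres satisfies $\beta_{g(x)}=g\beta_xg^{-1}$. Together with $\beta_x(x)=x$, this proves the last two assertions.

Let $x,y\in X$. Put $\varepsilon=1$ if $x$ and $y$ lie in the same fibre but in different cycles of $\zeta$, and $\varepsilon=0$ otherwise. Then $x\ast y=\alpha_x(\zeta^\varepsilon(y))$, so that
\[
\alpha_{x\ast y}=\delta_{[y]}^\varepsilon\alpha_y,\qquad\beta_{x\ast y}=\alpha_x\beta_y\alpha_x^{-1},\qquad
\sigma_{x\ast y}\sigma_x=\delta_{[y]}^\varepsilon\,\alpha_y\alpha_x\,\beta_y\beta_x.
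\]
The last expression is symmetric in $x$ and $y$, which proves \eqref{eq:C}.

By \eqref{eq:A2}, each $\delta_{[x]}$ has order $p$, so the map $\alpha$ is injective on each cycle of $\zeta$. Suppose that $\sigma_x=\sigma_y$. Then $w=\alpha_y^{-1}\alpha_x=\beta_y\beta_x^{-1}$ lies in $W$ and preserves each cycle of $\zeta$. Now \eqref{eq:A1} forces $w=\id_X$, so $\alpha_x=\alpha_y$ and $\beta_x=\beta_y$. The support of $\beta_x$ is nonempty and determines the cycle of $x$. Hence $x$ and $y$ lie in the same cycle, and $x=y$.
\end{proof}

In both applications, the fibres are the left cosets of a $p$-subgroup $K$, and $\alpha_x$ acts on the fibres in a double coset $xKhK$.

\begin{pro}\label{pro:nonnormal}
Let $K\leq H$ be a noncyclic $p$-subgroup that is not normal in $H$. Then there is a subgroup $S\leq K$ of index $p^2$ such that $H/S$, with its natural action, carries the structure of an irretractable squarefree $H$-cycle set.
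\end{pro}

\begin{proof}
Choose $h\in H$ such that $K_h=K\cap hKh^{-1}\neq K$. Let $A$ be a maximal subgroup of $K$ containing $K_h$. As $K$ is not cyclic, it has another maximal subgroup $A'$. Then $S=A\cap A'$ is normal in $K$, with $K/S\cong\Z_p\times\Z_p$. Pick $b\in A'\setminus S$ and $c\in A\setminus S$, and let $\chi\colon K\to\Z_p$ be the homomorphism with kernel $A$ and $\chi(b)=1$.

Let $X=H/S$, with the fibres $yK/S$ $(y\in H)$, and let $\zeta(xS)=xbS$. Denote by $\theta_{yK}$ the permutation that acts as $xS\mapsto xcS$ on the fibre $yK/S$ and trivially elsewhere. These permutations generate an elementary abelian group $W$ that commutes with $\zeta$ and preserves each set $xA/S$. For $x\in H$, put
\[
\alpha_x=\prod_{kK_h\in K/K_h}\theta_{xkhK}^{\chi(k)},\qquad\delta_{xK}=\prod_{kK_h\in K/K_h}\theta_{xkhK}^{-1}.
\]
These are well defined because $K_h\leq\ker\chi$, and the cosets $xkhK$ in each product are pairwise distinct. In particular, $\delta_{xK}\neq\id_X$, and it depends only on $xK$. For $u\in K$, substituting $k$ for $uk$ gives
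\[
\alpha_{xu}=\delta_{xK}^{\chi(u)}\alpha_x.
\]
Thus $\alpha_x$ depends only on $xA$, so $\alpha$ is defined on $X$ and satisfies \eqref{eq:A1}. The case $u=b$ is \eqref{eq:A2}. Since $h\notin K$, the permutation $\alpha_x$ is trivial on $xK/S$. Finally, $\alpha_{gx}=g\alpha_xg^{-1}$ for $g\in H$. The claim follows from Proposition~\ref{pro:construction}.
\end{proof}

\begin{exa}\label{exa:12}
Let $X$ consist of the twelve triples $(i,j,a)$ with $i\neq j$ in $\{1,2,3\}$ and $a\in\Z_2$. Set
\[
(i,j,a)\ast(k,l,e)=\begin{cases}(k,\,6-k-l,\,e)&\text{if $k=i$ and $e\neq a$,}\\(k,\,l,\,e+1)&\text{if $k=j$,}\\(k,\,l,\,e)&\text{otherwise.}\end{cases}
\]
This is an instance of Proposition~\ref{pro:construction}, with fibres given by the first coordinate. It is an irretractable squarefree cycle set on which the dihedral group $\Sym_3\times\Z_2$ acts regularly.
\end{exa}

For the second application, we consider the following situation.
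\begin{itemize}
\item[$(\dagger)$] $K=\langle t,b\rangle$ is a $p$-subgroup of $H$, the element $b$ has order $p$, the commutator $c=btb^{-1}t^{-1}$ is nontrivial and central in $K$, and $E=\langle b,c\rangle$ is normal in $H$.
\end{itemize}
In this case, $[K,K]=\langle c\rangle$ has order $p$, and $E\cong\Z_p\times\Z_p$. The subgroup $A=\langle t,c\rangle$ is abelian and has index $p$ in $K$. Moreover, $K=AE$ and $A\cap E=\langle c\rangle$. An element of $K$ that does not commute with $b$ commutes with no element of $E\setminus\langle c\rangle$.

\begin{pro}\label{pro:noncentral}
Assume $(\dagger)$. Let $h\in N_H(\langle c\rangle)$, and let $s\in K$ be an element that centralizes $K\cap h^{-1}Ah$ but does not commute with $b$. Then there is an irretractable regular $H$-cycle set. If $h\notin K$, it can be taken to be squarefree.
\end{pro}

\begin{proof}
Let $X=H$, with the left cosets of $K$ as fibres, and let $\zeta(x)=xb$. Let $\chi\colon K\to\Z_p$ be the homomorphism with kernel $A$ and $\chi(b)=1$. For $y\in H$, we define two permutations with support in $yK$ by
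\[
\pi_y(yk)=y\,s\,k\,b^{-\chi(s)},\qquad\theta_{yK}(yk)=ykc\qquad(k\in K).
\]
They commute with each other and with $\zeta$. Both preserve $\chi(k)$, and hence every left coset of $A$. Furthermore, for $u\in K$,
\begin{equation}\label{eq:pi}
\pi_{yu}=\pi_y\,\theta_{yK}^{\,i},\qquad\text{where }usu^{-1}=sc^i.
\end{equation}
It follows that all these permutations together generate an abelian group $W$.

Put $A_h=A\cap hKh^{-1}$, and note that $c\in A_h$. For $a\in A_h$, the element $h^{-1}ah\in K$ commutes with $s$, so $\pi_{yah}=\pi_{yh}$ for all $y\in H$ by \eqref{eq:pi}. We can therefore define
\[
\alpha_x=\prod_{aA_h\in A/A_h}\pi_{xah}\qquad(x\in H).
\]
Clearly $\alpha_x$ depends only on $xA$, which gives \eqref{eq:A1}.

To check \eqref{eq:A2}, let $b'=h^{-1}bh$. This element lies in $E\setminus\langle c\rangle$, so $b'sb'^{-1}=sc^i$ with $p\nmid i$. For $a\in A$, we have $xbah=x(bab^{-1})hb'$ and $bab^{-1}\in a\langle c\rangle\subseteq aA_h$. Using \eqref{eq:pi}, we obtain
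\[
\alpha_{xb}=\alpha_x\prod_{aA_h\in A/A_h}\theta_{xahK}^{\,i}.
\]
The cosets $xahK$ in this product are distinct. Since $K=AE$ and $E$ is normal in $H$, their union is $xAhK=xKhK$. Thus the product is nontrivial and depends only on $xK$, as required.

Left multiplication by $g\in H$ conjugates $\pi_y$ to $\pi_{gy}$, and hence $\alpha_x$ to $\alpha_{gx}$. If $h\notin K$, then $x$ does not lie in $xKhK$, so $\alpha_x(x)=x$. Proposition~\ref{pro:construction} now applies.
\end{proof}

The choice $h=1$, $s=t$ is always possible in Proposition~\ref{pro:noncentral}. To obtain squarefree examples, we need one more lemma.

\begin{lem}\label{lem:h}
Assume $(\dagger)$. Suppose that $K\neq H$ and that all subgroups of $H$ isomorphic to $\Z_p\times\Z_p$ are normal. Then there are elements $h$ and $s$ as in Proposition~\ref{pro:noncentral} with $h\notin K$.
\end{lem}

\begin{proof}
We first show that $N_H(\langle c\rangle)$ is strictly larger than $K$. Suppose that the two groups coincide. Then $\langle c\rangle$ is not normal in $H$. The element $t$ acts on $E$ as a transvection with fixed line $\langle c\rangle$, and one of its conjugates acts as a transvection with a different fixed line. Hence the image of $H$ in $\Aut(E)$ contains $\mathrm{SL}_2(p)$. If $p$ is odd, an element inducing $-1$ normalizes $\langle c\rangle$ and does not lie in the $p$-group $K$, a contradiction.

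Now let $p=2$. If $e\in K\setminus E$ were an involution, then $\langle c\rangle=E\cap\langle c,e\rangle$ would be normal in $H$. So all involutions of $K$ lie in $E$. In particular, the involution of $\langle t\rangle$ lies in $A\cap E$ and equals $c$. As $C_H(E)\leq N_H(\langle c\rangle)=K$, the normal subgroup $C_H(E)$ is the abelian group $\langle t^2,b,c\rangle$. Its subgroup of squares $\langle t^4\rangle$ is normal in $H$. It must be trivial, since otherwise $\langle c\rangle$ would be characteristic in it. As $t\neq c$, we get $t^2=c$ and $btb^{-1}=t^{-1}$. But then $tb$ is an involution outside $E$, again a contradiction.

We can thus choose a subgroup $H_1\leq N_H(\langle c\rangle)$ that contains $K$ as a maximal subgroup. Suppose first that $K$ is normal in $H_1$. Take any $h\in H_1\setminus K$, and let $s=h^{-1}th\in K$. Then $s$ centralizes the abelian group $h^{-1}Ah$. It does not commute with $b$, because $t$ does not commute with $hbh^{-1}\in E\setminus\langle c\rangle$.

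Otherwise, take $h\in H_1$ with $h^{-1}Kh\neq K$. The groups $K$ and $h^{-1}Kh$ generate $H_1$ and are abelian modulo $\langle c\rangle$. Their intersection is therefore central in $H_1$ modulo $\langle c\rangle$. For $u\in K\cap h^{-1}Ah$, this gives $u\in huh^{-1}\langle c\rangle\subseteq A$. Hence $s=t$ has the required properties.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
In a regular $H$-solution, every subgroup $K$ acts faithfully and regularly on each of its orbits. For a $p$-subgroup $K$, condition (R) therefore says that its orbits are admissible. So Theorem~\ref{thm:criterion} shows that (c) implies (b), and that the condition on proper subgroups is sufficient in the squarefree case. Clearly (b) implies (a).

Now suppose that a $p$-subgroup $K_0\leq H$ violates (R). We construct an irretractable regular $H$-cycle set, which is squarefree if $K_0\neq H$. If $H$ has a nonnormal subgroup isomorphic to $\Z_p\times\Z_p$, then Proposition~\ref{pro:nonnormal} provides such a cycle set, as $S=1$ in this case.

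We may thus assume that all subgroups isomorphic to $\Z_p\times\Z_p$ are normal in $H$. Then there are $b,t\in K_0$ that do not commute, where $b$ has order $p$. Let $c_0\in Z(K_0)$ have order $p$. The group $E=\langle b,c_0\rangle\cong\Z_p\times\Z_p$ is normal in $H$, and the $p$-group $K_0$ acts trivially on $E/\langle c_0\rangle$. Hence $c=btb^{-1}t^{-1}$ generates $\langle c_0\rangle$, and $K=\langle t,b\rangle$ satisfies $(\dagger)$. Proposition~\ref{pro:noncentral}, with $h=1$ and $s=t$, yields an irretractable regular $H$-cycle set. If $K_0\neq H$, then Lemma~\ref{lem:h} allows us to choose $h\notin K$, and we obtain a squarefree one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Let $K\leq H$ be a $p$-subgroup all of whose subgroups satisfy (M). We claim that every transitive $K$-set $Y$ is admissible. The group $K^Y$ is Dedekind, so its point stabilizers are normal and hence trivial. Its subgroups of order $p$ are normal and hence central. The preimage in $K$ of a subgroup $\Z_p\times\Z_p$ of $K^Y$ is noncyclic, and therefore normal in $H$. This proves the claim.

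If (c) holds, Theorem~\ref{thm:criterion} now shows that every transitive $H$-solution $X$ of nilpotent type with $|X|>1$ is retractable. As $\Ret(X)$ satisfies the same hypotheses, (b) follows by induction on $|X|$. The same argument applies to squarefree cycle sets when (M) is assumed for proper subgroups only. Again, (b) implies (a).

Conversely, suppose that a $p$-subgroup $K\leq H$ violates (M). We construct an irretractable transitive $H$-cycle set with more than one element, which is squarefree if $K\neq H$. By Proposition~\ref{pro:nonnormal}, we may assume that all noncyclic $p$-subgroups are normal in $H$. Then $K$ is not Dedekind.

Choose a subgroup of $K$ that is maximal among those not normal in $K$. It has to be cyclic, say equal to $\langle b\rangle$. Let $L\leq K$ contain $\langle b\rangle$ with index $p$. By maximality, $L$ is normal in $K$. It is not cyclic, since otherwise $\langle b\rangle$ would be characteristic in $L$. Consequently, $L$ is normal in $H$. As $L$ is noncyclic and generated by two elements, its Frattini subgroup $\Phi$ has index $p^2$. It lies in the maximal subgroup $\langle b\rangle$, so $\Phi=\langle b^p\rangle$.

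Now $\Phi$ is normal in $H$, and the image of $b$ is a noncentral element of order $p$ in $K/\Phi$. Thus $K/\Phi\leq H/\Phi$ violates (R). By Theorem~\ref{thm:R}, there is an irretractable regular $H/\Phi$-cycle set, which can be chosen squarefree if $K\neq H$. This is the required transitive $H$-cycle set.
\end{proof}

We record three consequences. The first contains the answer to Rump's question on translation-invariant cycle sets.

\begin{cor}\label{cor:abelian}
Let $X$ be a solution of nilpotent type whose cardinality is a product of $m$ primes, not necessarily distinct. If $X$ has a transitive abelian group of automorphisms, then $X$ is multipermutation of level at most $m$. In particular, this holds for translation-invariant cycle sets.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:M}, $X$ is multipermutation. The retraction classes of a homogeneous solution all have the same size, so each retraction passes to a proper divisor of the cardinality.
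\end{proof}

The second is a counterpart of the theorem of Ced\'o and Okni\'nski \cite{CO23}, with homogeneity in place of indecomposability.

\begin{cor}
A homogeneous solution of nilpotent type and of squarefree cardinality is multipermutation.
\end{cor}

\begin{proof}
In Theorem~\ref{thm:criterion}, $|Y|$ is a power of $p$ dividing $|X|$. If $|X|$ is squarefree, then $K^Y$ has order at most $p$, so $Y$ is admissible. Hence $X$ is retractable or a singleton, and we conclude by induction.
\end{proof}

\begin{cor}
Every nonabelian finite simple group acts regularly by automorphisms on a counterexample to the strong conjecture. The least order of a group with such an action is $12$.
\end{cor}

\begin{proof}
Let $H$ be nonabelian simple, and let $p$ be the least prime dividing $|H|$. By Burnside's transfer theorem and the Brauer--Suzuki theorem, its Sylow $p$-subgroups are neither cyclic nor generalized quaternion. So $H$ contains a subgroup $\Z_p\times\Z_p$, which is not normal, and Proposition~\ref{pro:nonnormal} applies. In a group of order less than $12$, every proper subgroup of prime power order is either cyclic, or abelian of index $2$, and thus satisfies (R). The second claim follows from Theorem~\ref{thm:R} and Example~\ref{exa:12}.
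\end{proof}

\begin{rem}\label{rem:dietzel}
For translation-invariant cycle sets, retractability can alternatively be deduced from \cite{Dietzel}. Write $a\ast b=a+\tau(b-a)$ on an abelian group $A\neq0$. Under Rump's correspondence \cite{Rump16}, the same map $\tau$ defines the quasilinear cycle set $a\cdot b=\tau(b-a)-\tau(-a)$. Its socle, the set of all $z$ with $\tau(a+z)=\tau(a)+\tau(z)$ for all $a$, is a $\tau$-invariant subgroup, and it is nonzero by Dietzel's theorem. For $z$ in the socle, the identity \eqref{eq:C} for $\ast$ and the triple $(0,z,z)$ reads $(\tau-1)^2z=0$. So $\tau$ fixes a nonzero element $z$ of the socle, and then $z\ast b=0\ast b$ for all $b$. This shortcut depends on both the commutativity of $A$ and the involutivity of the solution.
\end{rem}

We close by observing that finiteness is essential, even for cyclic groups. Let $v$ be the $2$-adic valuation, and put $a\ast b=b+f(b-a)$ on $\Z$, where $f(0)=0$ and $f(n)=2^{v(n)+1}$ for $n\neq0$. Each $\sigma_a$ is a bijection that preserves the valuations of differences. Hence $(a\ast b)\ast(a\ast c)=c+f(c-a)+f(c-b)$, which is symmetric in $a$ and $b$. This infinite translation-invariant cycle set is irretractable, because $a$ is the only fixed point of $\sigma_a$. Its quotient $\Z/2^m\Z$ has retraction $\Z/2^{m-1}\Z$ for every $m\geq1$, so the bound in Corollary~\ref{cor:abelian} is attained for every $m$.

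\end{document}
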